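\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathsf A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\title[Subharmonic bifurcations of every order]{Subharmonic bifurcations of every order for Stokes waves on vorticity flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1980 Chen $\&$ Saffman computed waves of double and triple period bifurcating from a branch of Stokes waves. The existence theorems obtained since then, by Buffoni, Dancer $\&$ Toland for deep water and by Kozlov for rotational flows of finite depth, concern large multiples of the period.

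We consider a branch of Stokes waves of finite depth, with arbitrary vorticity, whose crests approach stagnation. We prove that for every integer $M\geq2$ it contains a point where waves of exactly $M$ times the period bifurcate. For every prime $M$, in particular for $M=2$ and $M=3$, there are infinitely many such points. No bound on the slope and no information about a limiting wave is required. The result is formulated in Theorem \ref{Tmain}.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A Stokes wave is a symmetric periodic gravity wave with one crest per period. Global branches of such waves on flows with vorticity were constructed by Constantin $\&$ Strauss \cite{CSt} for a fixed period and by Kozlov $\&$ Lokharu \cite{KL1} for a fixed Bernoulli constant.

Chen $\&$ Saffman \cite{CS} found numerically that waves with two or three unequal crests per period bifurcate from steep Stokes waves on deep water; see also \cite{Sa}. Baesens $\&$ MacKay \cite{BM} interpreted this in terms of Hamiltonian dynamics in the horizontal variable. Recent computations, and an analysis of the stability spectrum near a degeneracy of double period, can be found in Dyachenko, Marangell $\&$ Pelinovsky \cite{DMP}.

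The rigorous theory rests on the growth of the Morse index near stagnation, discovered by Plotnikov \cite{Pl}. Buffoni, Dancer $\&$ Toland \cite{BDT} used it to obtain bifurcations with arbitrarily large multiples $M$ of the period on deep irrotational water. For rotational flows of finite depth, Kozlov \cite[Theorem 5.4]{K1} obtained a bounded and an unbounded sequence of bifurcation points, each associated with some sequence of primes $M_j\to\infty$. He assumed that the slopes are uniformly bounded and that the branch approaches a periodic extreme wave with a corner of $120$ degrees. In \cite{K2} he obtained a bifurcation point for every sufficiently large $M$, under an assumption on the second eigenvalue of the Frechet derivative which is studied in \cite{K3}.

Here the restriction to large $M$ is removed, and each fixed prime is shown to occur infinitely often. We assume only that the crest approaches stagnation while the period stays away from zero. For composite $M$ we obtain one bifurcation point, and we do not decide whether there are infinitely many (Remark \ref{Rfin}).

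\subsection{The method}

A jump of the Morse index in the class of $M$-fold periodic functions does not by itself produce subharmonic waves. It might occur at a singular point of the set of Stokes waves, and then all nearby solutions might be Stokes waves. In \cite{K1} such points are avoided by taking $M$ large.

Our main step, Theorem \ref{Treg}, shows that this coincidence never occurs. If the linearized problem has a solution with a Floquet multiplier $e^{i\theta}\neq1$, then the neighbouring Stokes waves form an analytic curve. The proof cuts the flow along level lines of a function conjugate to the quotient of two solutions of the linearized problem, and shows that each piece carries at most one negative direction. For the latter we deform a quadratic form while keeping one eigenfunction fixed. This idea is adapted from Berkolaiko, Cox $\&$ Marzuola \cite{BCM}, who use a different deformation.

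Two further ingredients are needed. The first is a direct estimate of the Morse index, which replaces the analysis of the extreme wave in \cite{KL2,K1}. For deep irrotational water a quantitative estimate was given by Shargorodsky \cite{Sh}. The second is a comparison of different Floquet multipliers, which determines the minimal period when $M$ is composite.

\subsection{Formulation of the problem}

Let $\omega\in C^{1,\alpha}([0,1])$, $0<\alpha<1$, be the vorticity function and $R$ the Bernoulli constant. Both are fixed throughout. The stream function $\psi$ and the profile $\eta$ satisfy
\begin{equation}\label{psi}
\begin{aligned}
&\Delta\psi+\omega(\psi)=0&&\text{for }0<y<\eta(x),\\
&\tfrac12|\nabla\psi|^2+\eta=R,\quad\psi=1&&\text{for }y=\eta(x),\\
&\psi=0&&\text{for }y=0.
\end{aligned}
\end{equation}
The flow is unidirectional: $\psi_y>0$ up to the boundary. By a Stokes wave we mean a solution which is even and $\Lambda$-periodic in $x$, with $\eta$ strictly decreasing on $(0,\ell)$, where $\ell=\Lambda/2$.

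\subsection{Partial hodograph transform}

Put $q=x$, $p=\psi$, $h(q,p)=y$ and $\wp(p)=\int_0^p\omega$. Then $h_p=1/\psi_y>0$ and \eqref{psi} becomes
\begin{equation}\label{h}
\begin{aligned}
&\Big(\frac{1+h_q^2}{2h_p^2}+\wp(p)\Big)_p-\Big(\frac{h_q}{h_p}\Big)_q=0\quad\text{for }0<p<1,\\
&\frac{1+h_q^2}{2h_p^2}+h=R\quad\text{for }p=1,\qquad h=0\quad\text{for }p=0.
\end{aligned}
\end{equation}
Even solutions of period $M\Lambda$ are the critical points with respect to $h$ of the potential
\begin{equation}\label{pot}
\mathcal L(h,\Lambda)=\frac1M\int_0^{M\Lambda/2}\!\!\int_0^1\Big(\frac{1+h_q^2}{2h_p}+\big(R-h-\wp(p)+\wp(1)\big)h_p\Big)dp\,dq,
\end{equation}
see \cite{CSS}. Whenever $\Lambda$ varies, functions are regarded as functions of $(q/\Lambda,p)$. Convergence, continuity and derivatives with respect to $\Lambda$ are understood in this sense.

\subsection{Uniform stream solution, dispersion equation}

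For $s>s_0=(2\max\wp)^{1/2}$ the function $h^0(p)=\int_0^p(s^2-2\wp)^{-1/2}$ solves \eqref{h} with Bernoulli constant $\mathcal R(s)=s^2/2+h^0(1)-\wp(1)$. Let $R_c=\min\mathcal R$ and $R_0=\mathcal R(s_0+)$. For $R\in(R_c,R_0)$ we take the subcritical stream, which corresponds to the smaller root $s$. The form
\begin{equation}\label{disp}
\int_0^1\Big(\frac{|u'|^2}{(h^0_p)^3}+\frac{k^2|u|^2}{h^0_p}\Big)dp-|u(1)|^2,\qquad u(0)=0,
\end{equation}
has at most one non-positive eigenvalue. Its first eigenvalue increases strictly with $|k|$ and vanishes at $|k|=\tau_*>0$, the root of the dispersion equation.

The following result is proved in \cite{KL1}; see also \cite[Theorem 1.1]{K1}.

\begin{theorem}\label{Tbranch}
For $R\in(R_c,R_0)$ there is a continuous curve $(h(t),\Lambda(t))\in C^{2,\alpha}\times(0,\infty)$, $t\geq0$, of solutions to \eqref{h} with the following properties: $h(0)=h^0$ and $\Lambda(0)=2\pi/\tau_*$; for $t>0$ the solution is a Stokes wave of period $\Lambda(t)$; the curve has a real analytic reparametrization near each of its points.
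\end{theorem}

\subsection{Assumption}

We fix a curve with these properties and assume that, along some sequence of values of $t$,
\begin{equation}\label{H}
\eta(0;t)\to R\quad\text{and}\quad\Lambda(t)\ \text{is bounded away from }0.
\end{equation}
This is weaker than the assumptions of \cite[Sect.~1.6]{K1}. The slopes may be unbounded, the limit may be a solitary wave, and the limiting crest may have any shape. By \cite{KL3} (see \cite[Proposition 1.2]{K1}), for every sufficiently small $\omega\geq0$, including $\omega=0$, there is $R_*<R_0$ such that \eqref{H} holds for all $R\in(R_*,R_0)$.

\section{Bifurcation analysis}

\subsection{The Frechet derivative}

Fix a Stokes wave and let $\Pi=(0,\ell)\times(0,1)$. The top and the bottom of $\Pi$ are $p=1$ and $p=0$. Its sides are $I_0$, where $q=0$, and $I_1$, where $q=\ell$. Let $H$ be the space of real functions in $H^1(\Pi)$ vanishing on the bottom. The second variation of \eqref{pot} is
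\[
a(u)=\iint_\Pi|\nabla u|_\A^2\,dq\,dp-\int_0^\ell u(q,1)^2dq,\qquad
\A=\begin{pmatrix}1/h_p&-h_q/h_p^2\\-h_q/h_p^2&(1+h_q^2)/h_p^3\end{pmatrix},
\]
where $|\xi|_\A^2=\A\xi\cdot\xi$. We write $a(u,f)$ for the bilinear form. In the variables $(x,y)$ the double integral is $\iint\psi_y^2|\nabla u|^2dx\,dy$. The linearized problem is
\begin{equation}\label{lin}
\dv(\A\nabla u)=0,\qquad \partial_\nu u=u\ \text{ for }p=1,\qquad u=0\ \text{ for }p=0,
\end{equation}
where $\partial_\nu=\nu\cdot\A\nabla$ and $\nu$ is the outward normal. Since $\A\in C^{1,\alpha}$, its solutions in the strip are of class $C^{2,\alpha}$ and have the unique continuation property.

The function $\varphi=-h_q$ solves \eqref{lin} and vanishes on the sides. By the maximum principle and Hopf's lemma, it is positive in $\Pi$ and on the open top, and
\[
\sigma_0=(\varphi_q/h_p)|_{I_0}>0,\qquad\sigma_1=-(\varphi_q/h_p)|_{I_1}>0\qquad\text{for }0<p<1.
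\]
The matrix $\A$ is diagonal on the sides, so Green's formula gives
\begin{equation}\label{green}
a(\varphi,f)=-\int_{I_0}\sigma_0f\,dp-\int_{I_1}\sigma_1f\,dp,\qquad f\in H.
\end{equation}

For $g\neq0$ we have the identity
\begin{equation}\label{jac}
|\nabla f|_\A^2=g^2|\nabla(f/g)|_\A^2+\dv\Big(\frac{f^2}{g}\A\nabla g\Big)-\frac{f^2}{g}\dv(\A\nabla g).
\end{equation}
Take $g=\varphi$ and approximate $f$ by functions vanishing near the sides. This gives
\begin{equation}\label{pos}
a(f)\geq\iint_\Pi\varphi^2|\nabla(f/\varphi)|_\A^2\qquad\text{if }f\in H\text{ vanishes on both sides}.
\end{equation}

All forms below have discrete spectrum which is bounded below. We denote by $n(X)$ the number of negative eigenvalues of $a$ on a space $X$, by $\ker X$ its kernel, and by $d(X)$ the dimension of the kernel. The form is non-negative on a subspace of codimension $n(X)$ and vanishes there only on $\ker X$. Consequently, if $a\leq0$ on a subspace $W\subset X$, then
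\begin{equation}\label{count}
\dim W\leq n(X)+d(X),\qquad\text{and}\qquad\dim W\leq n(X)\ \text{ if }W\cap\ker X=\{0\}.
\end{equation}

\subsection{Floquet multipliers}

Let $V_0=\{u\in H:u|_{I_1}=0\}$ and $V_1=\{u\in H:u|_{I_0}=0\}$. For $0<\theta\leq\pi$ introduce the real Hilbert space
\[
H_\theta=\{u\in H+iH:\ \im u\in V_1,\ \im(e^{-i\theta/2}u)\in V_0\},\qquad a(u)=a(\re u)+a(\im u).
\]
We write $n(\theta)=n(H_\theta)$ and $d(\theta)=d(H_\theta)$. The space $H_\theta$ contains $V_0$ and $e^{i\theta/2}V_1$, and $H_\pi=V_0\oplus iV_1$. Its elements extend to the strip by
\[
u(-q,p)=\overline{u(q,p)},\qquad u(q+\Lambda,p)=e^{i\theta}u(q,p).
\]
Elements of $\ker H_\theta$ solve \eqref{lin} and satisfy the natural conditions
\begin{equation}\label{nat}
\re u_q=0\ \text{ on }I_0,\qquad\re(e^{-i\theta/2}u_q)=0\ \text{ on }I_1.
\end{equation}

\begin{lemma}\label{Lphi}
Let $0\neq u\in\ker H_\theta$. Then $u\notin\mathbb C\varphi$. If $\theta<\pi$, then neither $\im u$ nor $\im(e^{-i\theta/2}u)$ is a multiple of $\varphi$.
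\end{lemma}

\begin{proof}
If $u=c\varphi$, then \eqref{nat} gives $\re c=\re(e^{-i\theta/2}c)=0$, so $c=0$.

Let $\theta<\pi$ and $\im u\in\R\varphi$. Then $u=0$ on $I_1$. By \eqref{nat} the function $\re(e^{-i\theta/2}u)$ has zero Cauchy data on $I_1$, so it vanishes identically. Since $\cos(\theta/2)\neq0$, this gives $u\in\mathbb C\varphi$, a contradiction. The other case follows by interchanging the sides.
\end{proof}

\subsection{Functions of period $M\Lambda$}

By the discrete Fourier transform, an even real function of period $M\Lambda$ vanishing on the bottom has a unique representation
\begin{equation}\label{dec}
u_0+\sum_{0<k<M/2}\re u_k+u_{M/2},\qquad u_0\in H,\quad u_k\in H_{2\pi k/M},\quad u_{M/2}\in V_0.
\end{equation}
Here $u_0$ is $\Lambda$-periodic. The last term is antiperiodic and is present only for even $M$. The terms are orthogonal with respect to the second variation of \eqref{pot}, which on each of them is a positive multiple of $a$.

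We denote by $N_M$ and $\mathcal K_M$ the Morse index and the kernel of the second variation on the functions with $u_0=0$. Thus $N_M$ is the sum of the numbers $n(2\pi k/M)$, $0<k<M/2$, and, for even $M$, of $n(V_0)$. In particular
\begin{equation}\label{NM}
N_M\geq n(V_0)\qquad\text{for all }M\geq2.
\end{equation}
Dependence on the point of the branch will be indicated by the argument $t$.

\begin{lemma}\label{Ldisc}
For $t=0$ and $0<\theta\leq\pi$ we have $n(\theta)=2$, $d(\theta)=0$ and $n(V_0)=n(V_1)=1$. For $X=H_\theta$, $V_0$ or $V_1$, the set of $t\geq0$ with $d(X;t)>0$ is locally finite, and $n(X;t)$ is locally constant outside this set.
\end{lemma}

\begin{proof}
For $t=0$ separation of variables reduces $a$ on $H_\theta$ to the forms \eqref{disp} with $k=\tau_*(j+\theta/2\pi)$, $j\in\mathbb Z$. We have $|k|<\tau_*$ for $j=0,-1$ and $|k|>\tau_*$ otherwise. For $V_0$ and $V_1$ the values are $k=\tau_*(j+1/2)$, $j\geq0$. This proves the first assertion.

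In a local analytic parameter the form is represented by an analytic family of Fredholm operators of index zero. Hence, locally, the kernel is non-trivial either everywhere or at isolated points only. The set of $t$ near which the first case occurs is open and closed and does not contain $0$, so it is empty. The last assertion follows from the continuity of the eigenvalues.
\end{proof}

\section{On negative eigenvalues near stagnation}

\begin{theorem}\label{Tindex}
There is $z_1>0$, depending only on $R$ and $\omega$, such that every Stokes wave satisfies
\[
n(V_0)\geq\frac1{45}\log\frac{\min(\ell,z_1)}{3\delta}-1,\qquad\text{where }\delta=R-\eta(0).
\]
\end{theorem}

\begin{proof}
Put $K=1+\max(|\omega|+|\omega'|)$ and $z=R-y$.

\emph{Step 1: the horizontal velocity.} The function $\Theta=\psi_y^2+K(1+\psi)^2+5K^2e^y$ satisfies
\[
\Delta\Theta\geq-2\omega'\psi_y^2+2K|\nabla\psi|^2-2K(1+\psi)\omega+5K^2>0.
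\]
On the bottom $\Theta_y=2\psi_y(K-\omega(0))+5K^2>0$. So the maximum of $\Theta$ is attained on the free surface, where $\psi_y^2\leq2z$. Therefore $\psi_y\leq C_1(R,K)$ everywhere.

Let $B(z)=\sqrt{2z}+C_1z/z_0$, where $z_0<R$ is so small that $B''+KB<0$ on $(0,z_0]$. Since $\Delta\psi_y+\omega'(\psi)\psi_y=0$, the quotient $\psi_y/B$ has no interior maximum in the part of the fluid where $z<z_0$. On the boundary of this part it is at most $1$. Hence $\psi_y\leq B$ there, and we can fix $z_1<z_0$ such that
\begin{equation}\label{vel}
\psi_y^2\leq3z\ \text{ for }z\leq z_1,\qquad K\sqrt{z_1}\leq1/4.
\end{equation}

\emph{Step 2: the width of the crest.} Let $0<x<\ell$, and suppose that $z=R-\eta(x)$ lies in $[2\delta,z_1]$. Integrate the equation for $\psi$ over the region $0<x'<x$, $\eta(x)<y<\eta(x')$. The flux of $\nabla\psi$ through $x'=0$ is zero. The flux through the free surface is at least $\int_\delta^z\sqrt{2z'}\,dz'\geq z^{3/2}/2$. By \eqref{vel},
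\[
z^{3/2}/2\leq x\sqrt{3z}+Kxz\leq2x\sqrt z,\qquad\text{so that}\quad z\leq4x.
\]

Use polar coordinates $x=r\sin\vartheta$, $z=r\cos\vartheta$, and let $r_1=\min(\ell,z_1)$. For $3\delta<r<r_1$ the circle of radius $r$ meets the half period of the fluid in an arc $0<\vartheta<\vartheta(r)$. Put $s(r)=\sin\vartheta(r)$. At the end point of the arc either $z<2\delta\leq2r/3$ or $z\leq4x$. In both cases $1/5\leq s(r)\leq1$.

\emph{Step 3: test functions.} Let $f=r^{-1/2}g(\log r)$ be supported in $3\delta\leq r\leq r_1$. Then $f\in V_0$. On the surface $x=rs(r)$, so $-\int f^2dx=2\int rsff'dr$. Using \eqref{vel}, we get
\begin{align*}
a(f)&\leq\int\big(3r^2sf'^2+2rsff'\big)dr=\int s\Big(3g'^2-gg'-\frac{g^2}4\Big)d\log r\\
&\leq\int s\Big(5g'^2-\frac{g^2}8\Big)d\log r\leq\int\Big(5g'^2-\frac{g^2}{40}\Big)d\log r.
\end{align*}
The last integral is negative if $g$ is one arch of a sine on an interval of length $45>\pi\sqrt{200}$. Disjoint intervals give orthogonal test functions, and the estimate follows.
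\end{proof}

\section{Subharmonic solutions of the linearized problem}

We call a Stokes wave \emph{singular} if there is a non-zero $w\in\ker H$ with
\begin{equation}\label{flux}
\int_{I_1}\sigma_1w\,dp=0.
\end{equation}
It will be seen in Sect.~\ref{Sjump} that near a non-singular wave the Stokes waves form an analytic curve.

\begin{theorem}\label{Treg}
At a singular Stokes wave $d(\theta)=0$ for all $\theta\in(0,\pi]$.
\end{theorem}

The proof occupies Sects.~\ref{Snod}--\ref{Sproof}, where $w$ is a fixed function as above. It solves \eqref{lin}, satisfies $w_q=0$ on the sides, and extends evenly across them. By \eqref{green} and \eqref{flux} we also have $\int_{I_0}\sigma_0w\,dp=0$. By unique continuation $w$ does not vanish identically on a side, so it changes sign on each of them.

\subsection{Nodal lines}\label{Snod}

A nodal domain is a component $D$ of the set $\{w\neq0\}\subset\overline\Pi$. We have $w1_D\in H$ and $a(w1_D)=a(w,w1_D)=0$. By \eqref{count} there are finitely many nodal domains. Moreover,
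\begin{equation}\label{touch}
\text{every nodal domain meets the top and at least one side.}
\end{equation}
Indeed, if $D$ misses the top, then $a(w1_D)>0$. If $D$ misses both sides, then \eqref{pos} shows that $w$ is a multiple of $\varphi$, which contradicts \eqref{green}.

Next, $\nabla w\neq0$ at every zero of $w$ with $0<p<1$. Suppose that $O$ is a critical zero. By the Hartman--Wintner theorem \cite{HW}, near $O$ the function $w$ is asymptotic to a homogeneous polynomial of degree at least two, which solves the equation with coefficients frozen at $O$. Its zero set divides a neighbourhood of $O$ into the corresponding sectors of alternating sign. There are at least four sectors if $O\in\Pi$. If $O$ lies on a side, then by evenness at least three sectors enter $\Pi$.

Take four, respectively three, consecutive sectors, and join $O$ to the top by a simple arc in the nodal domain of each. Two arcs of the same sign cannot meet again, because they would surround a nodal domain which misses the top. So the arcs are disjoint apart from $O$, and three of them reach the top with alternating signs. The outer two then enclose a nodal domain which misses both sides. This contradicts \eqref{touch}.

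Thus the zero set of $w$ in $[0,\ell]\times(0,1)$ consists of disjoint $C^2$ curves, which are orthogonal to the sides where they meet them.

The vector field $J=\A(w\nabla\varphi-\varphi\nabla w)$ is divergence free and has zero normal component on the top and the bottom. Define $v\in C^2(\overline\Pi)$ by $(v_p,-v_q)=J$ and $v(0,0)=0$. Then
\begin{equation}\label{vside}
v_p=\sigma_0w\ \text{ on }I_0,\qquad v_p=-\sigma_1w\ \text{ on }I_1,\qquad v_q=0\ \text{ on }I_0\cup I_1.
\end{equation}
Condition \eqref{flux} means that \emph{$v$ vanishes on both the bottom and the top}. Since $J=-\varphi^2\A\nabla(w/\varphi)$, we have $\dv\big(\varphi^{-2}(\det\A)^{-1}\A\nabla v\big)=0$ in $\Pi$. Hence $v$ obeys the strong maximum principle there.

\begin{lemma}\label{Lnod}
There are finitely many nodal curves. Each starts at a point of a side, called its foot, and tends to the top. Number them $\gamma_1,\dots,\gamma_N$, going first down $I_0$ and then up $I_1$. Then $|v|$ decreases strictly to zero along each $\gamma_j$, and $v$ has opposite signs on $\gamma_j$ and $\gamma_{j+1}$. Exactly $N$ nodal domains meet only one side.
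\end{lemma}

\begin{proof}
On a nodal curve in $\Pi$,
\begin{equation}\label{mono}
(-w_p,w_q)\cdot\nabla v=J\cdot\nabla w=-\varphi|\nabla w|_\A^2<0.
\end{equation}
So $v$ is strictly monotone along the curve, and the curve is not closed. Each end of it either lies on a side or tends to the top or the bottom, where $v\to0$. By monotonicity at least one end lies on a side. The other end cannot lie on a side or tend to the bottom, since the curve would then cut off a nodal domain which misses the top. Therefore it tends to the top.

Each curve separates $\Pi$, so their number $N$ is finite and there are $N+1$ nodal domains. Both sides carry feet. One nodal domain lies between the lowest curve from $I_0$ and the lowest curve from $I_1$, and each of the others meets only one side.

By \eqref{mono}, the sign of $v$ on $\gamma_j$ is that of $-w_p$ at the foot if the foot lies on $I_0$, and that of $w_p$ if it lies on $I_1$. The signs of $w_p$ alternate along each side. They agree at the two lowest feet, because the same nodal domain lies below both. Hence the signs of $v$ alternate.
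\end{proof}

\subsection{A partition of the half period}

Fix $\varepsilon_0>0$ smaller than the values of $|v|$ at all feet. Let $0<\varepsilon<\varepsilon_0$ be such that $\pm\varepsilon$ are regular values of $v$. By Sard's theorem, $\varepsilon$ can be taken arbitrarily small.

By \eqref{vside} and Lemma \ref{Lnod}, the set $\{|v|>\varepsilon\}$ meets the sides in $N$ intervals $S_j$, where $S_j$ contains the foot of $\gamma_j$ and no other zero of $w$. By the maximum principle, every component of this set meets a side. The component containing $S_j$ cannot cross $\gamma_{j-1}$ or $\gamma_{j+1}$, on which $v$ has the opposite sign. So there are exactly $N$ components. We denote their interiors by $P_1,\dots,P_N$.

The maximum principle also excludes closed level curves. Hence $P_j$ is a simply connected Lipschitz domain, bounded by $S_j$ and a single $C^2$ arc $\Gamma_j$ which meets $S_j$ at right angles. The only nodal curve entering $P_j$ is $\gamma_j$. It crosses $\Gamma_j$ once and transversally, and divides $P_j$ into two parts.

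Put $\rho=(w^2+\varphi^2)^{1/2}$. On $\Gamma_j$ we have $J\cdot\nu=0$, where $\nu$ is the outward normal of $P_j$. Therefore
\[
\partial_\nu w=\beta w,\qquad\partial_\nu\varphi=\beta\varphi\qquad\text{on }\Gamma_j,\quad\text{where }\beta=\partial_\nu\rho/\rho.
\]
On $H^1(P_j)$ consider the form
\[
a_j(f)=\iint_{P_j}|\nabla f|_\A^2-\int_{\Gamma_j}\beta f^2ds.
\]
Its kernel contains $w$ and does not contain $\varphi$. As in \eqref{pos},
\begin{equation}\label{posj}
a_j(f)\geq\iint_{P_j}\varphi^2|\nabla(f/\varphi)|_\A^2\qquad\text{if }f=0\text{ on }S_j.
\end{equation}

Let $f\in C^1(\overline\Pi)$ vanish near the bottom and near the two upper corners. We apply \eqref{jac} with $g=\rho$ on $T_\varepsilon=\Pi\cap\{|v|<\varepsilon\}$. Here
\[
\dv(\A\nabla\rho)=\rho^{-3}|w\nabla\varphi-\varphi\nabla w|_\A^2\leq C\rho^{-3}|\nabla v|^2,
\]
while $\partial_\nu\rho=\rho$ on the top and $\partial_\nu\rho=0$ on the sides. The function $\rho$ has a positive lower bound on $\operatorname{supp}f\cap\{|v|\leq\varepsilon_0\}$. We obtain
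\begin{equation}\label{part}
a(f)\geq\sum_{j=1}^Na_j(f)-C_f\iint_{T_\varepsilon}|\nabla v|^2,
\end{equation}
where $C_f$ depends on $\operatorname{supp}f$ and $\max|f|$ but not on $\varepsilon$. The last integral tends to zero with $\varepsilon$, because $\nabla v=0$ almost everywhere on $\{v=0\}$.

\subsection{The Morse index of one piece}

\begin{proposition}\label{Ppiece}
Each form $a_j$ has at most one negative eigenvalue.
\end{proposition}

\begin{proof}
We omit the index $j$ from $P$, $S$, $\Gamma$ and $\gamma$. For $s\geq0$ put
\[
a^s=a_j+sb,\qquad b(f)=\iint_P(w_qf_p-w_pf_q)^2.
\]
This amounts to replacing $\A$ by another continuous uniformly elliptic matrix $\A^s$. Since $b(w)=0$, the function $w$ belongs to the kernel of $a^s$ for every $s$.

\emph{Step 1: the kernel of $a^s$ is one-dimensional.} Let $f\neq0$ belong to the kernel. Weak solutions of Robin problems with bounded coefficients on Lipschitz domains are continuous up to the boundary \cite{Ni}, so $f\in C(\overline P)$. As before, $f$ has finitely many nodal domains $D$, and $a^s(f1_D)=0$ for each of them.

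Every $D$ meets $\Gamma$, since otherwise $a^s(f1_D)>0$. Every $D$ also meets $S$. Otherwise \eqref{posj} gives $f=c\varphi$ and $sb(f)=0$, so that $\varphi$ lies in the kernel of $a_j$, which is false.

In each nodal domain choose a simple arc from an inner point of $S$ to an inner point of $\Gamma$. These arcs are disjoint, and each separates the two corners of $P$. Let $O$ be the upper corner, and let $G$ be the part of $P$ cut off by the arc nearest to $O$. We may assume that $f>0$ on this arc. Any other nodal domain is connected, does not meet this arc, and contains points on its far side. So it does not meet $G$, and $f\geq0$ in $G$. The strong maximum principle \cite[Theorem 8.19]{GT} gives $f>0$ in $G$.

Near $O$ we have $w\neq0$, and $f/w$ is a weak solution of $\dv(w^2\A^s\nabla(f/w))=0$ with the homogeneous Neumann condition. After a bi-Lipschitz flattening of the boundary and a reflection, the same principle gives $f(O)>0$. Thus $f\mapsto f(O)$ is injective on the kernel.

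\emph{Step 2: the limit $s\to\infty$.} The eigenvalues of $a^s$ are continuous in $s$, and exactly one of them is zero. Hence the number of negative ones does not depend on $s$. Suppose that it is at least two. Then for each $s$ the first three $L^2$-orthonormal eigenfunctions span a space on which $a^s\leq0$. They are bounded in $H^1(P)$, and $b=O(1/s)$ on them. Their weak limits along a sequence $s\to\infty$ span a three-dimensional space $X$ on which $a_j\leq0$ and $b=0$.

Since $\nabla w\neq0$ on $\gamma$, a function with $b(f)=0$ is locally a function of $w$ near $\gamma$. So its trace on $\gamma\cap P$ is a constant $c(f)$. If $f\in X$ and $c(f)=0$, we apply \eqref{jac} with $g=w$ on each side of $\gamma$. It shows that $f$ is a linear combination of $w_+=\max(w,0)$ and $w_-=\min(w,0)$.

As $\dim X=3$, it follows that $X$ contains $w_+$ and a function $f$ with $c(f)=1$. We have $a_j(w_+)=0$ and $a_j\leq0$ on $X$, so $a_j(w_+,f)=0$. On the other hand, Green's formula in $P\cap\{w>0\}$ gives $a_j(w_+,f)=\int_{\gamma\cap P}\partial_\nu w\,ds<0$. This is a contradiction.
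\end{proof}

\subsection{Proof of Theorem \ref{Treg}}\label{Sproof}

Suppose that $0\neq u\in\ker H_\theta$.

Take the functions $w1_D$ for the nodal domains which meet only $I_0$, and $e^{i\theta/2}w1_D$ for those which meet only $I_1$. They span an $N$-dimensional subspace of $H_\theta$ on which $a=0$. Its elements vanish on an open set, so none of them except zero lies in $\ker H_\theta$. By \eqref{count}, $a$ is negative definite on some $N$-dimensional subspace $Y\subset H_\theta$.

Choose closed discs $B_0,B_1\subset\Pi$ so close to the feet of $\gamma_1$ and $\gamma_N$ that $B_0\subset P_1$ and $B_1\subset P_N$ for all $\varepsilon<\varepsilon_0$. Put
\[
E(f)=\iint_{B_0}\varphi^2\Big|\nabla\frac{\im f}{\varphi}\Big|_\A^2+\iint_{B_1}\varphi^2\Big|\nabla\frac{\im(e^{-i\theta/2}f)}{\varphi}\Big|_\A^2.
\]
If $E(u)=0$, then unique continuation gives $u\in\mathbb C\varphi$, contrary to Lemma \ref{Lphi}. So $E(u)>0$, and $a-E$ is negative definite on $Y\oplus\R u$. By density, it is negative definite on an $(N+1)$-dimensional space $X\subset H_\theta$ of smooth functions vanishing near the bottom and near the upper corners.

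Put $\theta_j=0$ if $S_j\subset I_0$ and $\theta_j=\theta/2$ if $S_j\subset I_1$. For $f\in X$,
\[
a_j(\re f)+a_j(\im f)=a_j\big(\re(e^{-i\theta_j}f)\big)+a_j\big(\im(e^{-i\theta_j}f)\big),
\]
and $\im(e^{-i\theta_j}f)$ vanishes on $S_j$. Hence \eqref{part} and \eqref{posj} give
\[
a(f)-E(f)\geq\sum_{j=1}^Na_j\big(\re(e^{-i\theta_j}f)\big)-o(1)\qquad\text{as }\varepsilon\to0,
\]
uniformly on the unit sphere of $X$. By Proposition \ref{Ppiece}, each term of the sum is non-negative under one linear condition on $f$. Since $\dim X=N+1$, for every $\varepsilon$ all terms are non-negative at some point of the unit sphere. For small $\varepsilon$ this contradicts the negative definiteness of $a-E$ on $X$. \qed

\subsection{Comparison of Floquet multipliers}

We now return to an arbitrary Stokes wave. By \eqref{green}, $a(\varphi)=0$ but $\varphi$ lies in neither $\ker V_0$ nor $\ker V_1$. So \eqref{count} gives $n(V_0)\geq1$ and $n(V_1)\geq1$.

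\begin{proposition}\label{Pcomp}
{\rm(i)} If $0<\theta<\pi$, then $n(\theta)\geq1+n(V_j)+d(V_j)$ for $j=0,1$.

{\rm(ii)} Let $n(V_1)=1$ and $d(V_1)=0$. If $0<\theta_1<\theta_2<\pi$ and $d(\theta_2)>0$, then $n(\theta_1)\geq3$.
\end{proposition}

\begin{proof}
(i) Let $Z\subset V_0$ be spanned by the eigenfunctions with non-positive eigenvalues. Then $a\leq0$ on $Z\oplus i\R\varphi\subset H_\theta$. By Lemma \ref{Lphi} this space meets $\ker H_\theta$ only at zero, so \eqref{count} applies. The case $j=1$ follows by interchanging the sides.

(ii) Let $0\neq u=u_1+iu_2\in\ker H_{\theta_2}$, and choose $f\in V_0$ with $a(f)<0$. Testing $u$ against $u$, $f$ and $i\varphi$, we get
\[
a(u_1)+a(u_2)=0,\qquad a(u_1,f)=0,\qquad a(u_2,\varphi)=0.
\]
By Lemma \ref{Lphi}, the functions $u_2$ and $\varphi$ span a plane in $V_1$. The form cannot be non-positive on this plane, so $a(u_2)>0$.

Put $\kappa=\tan(\theta_1/2)/\tan(\theta_2/2)\in(0,1)$. Then $\tilde u=u_1+i\kappa u_2$ belongs to $H_{\theta_1}$, and $a(\tilde u)=(\kappa^2-1)a(u_2)<0$. The functions $\tilde u$, $f$ and $i\varphi$ are pairwise orthogonal with respect to $a$. On their three-dimensional span $a\leq0$, with equality only on $i\R\varphi$. Since $i\varphi\notin\ker H_{\theta_1}$, \eqref{count} gives $n(\theta_1)\geq3$.
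\end{proof}

\section{Main theorem}

\subsection{Bifurcation theorem for potential operators}

We use the following finite-dimensional case of \cite[Theorem II.7.3]{Ki}.

\begin{theorem}\label{Tpot}
Let $g(y,s)$ be smooth near the origin of $\R^m\times\R$, with $\nabla_yg(0,s)=0$. Suppose that $D_y^2g(0,s)$ is invertible for small $s\neq0$ and has different Morse indices for $s<0$ and $s>0$. Then the origin is a limit of solutions of $\nabla_yg(y,s)=0$ with $y\neq0$.
\end{theorem}

We call $t_0>0$ an \emph{$M$-bifurcation point} if there are even solutions $h_j$ of \eqref{h}, with the same $R$ and $\omega$, such that $h_j$ has minimal period $M\Lambda_j$, $\Lambda_j\to\Lambda(t_0)$, and $h_j\to h(t_0)$ in $C^{2,\alpha}$ as functions of the rescaled variables.

\subsection{Jumps of the Morse index}\label{Sjump}

By Lemma \ref{Ldisc}, the function $N_M(t)$ is constant on a short interval on each side of any $t_0>0$. We say that it \emph{jumps} at $t_0$ if these two constants differ.

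\begin{proposition}\label{Pjump}
If $N_M$ jumps at $t_0$, then $t_0$ is an $M'$-bifurcation point for some divisor $M'>1$ of $M$. Moreover, $\mathcal K_M(t_0)$ contains a non-zero function of period $M'\Lambda(t_0)$.
\end{proposition}

\begin{proof}
A jump implies $\mathcal K_M(t_0)\neq\{0\}$. By Theorem \ref{Treg}, the wave $h=h(t_0)$ is not singular.

\emph{Step 1: choice of the parameter.} Let $w\in\ker H$. The terms of $\mathcal L$ containing $h_q^2$ scale as $\Lambda^{-1}$, and the others scale as $\Lambda$. Since $D_h\mathcal L=0$, we get
\[
\Lambda\,\partial_\Lambda D_h\mathcal L[w]=-2T,\qquad T=\iint_\Pi\Big(\frac{h_qw_q}{h_p}-\frac{h_q^2w_p}{2h_p^2}\Big).
\]
We have $(\A\nabla h_q)_1=(h_q/h_p)_q$. An integration by parts and \eqref{green} therefore give
\[
0=a(qh_q,w)=a(h_q,qw)+2T=\ell\int_{I_1}\sigma_1w\,dp+2T.
\]
Thus $\partial_\Lambda D_h\mathcal L[w]=\frac12\int_{I_1}\sigma_1w\,dp$. As the wave is not singular, this functional is injective on $\ker H$. There are two cases.

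If $\ker H=\{0\}$, we take $\xi=h$ as the unknown and $s=\Lambda-\Lambda(t_0)$ as the parameter, and put $\mathcal G(\xi,s)=\mathcal L(h,\Lambda)$.

If $\ker H=\R w$, we take $\xi=(h,\Lambda)$ as the unknown and put
\[
\mathcal G(\xi,s)=\mathcal L(h,\Lambda)-(c_0+s)\Lambda,
\]
where $c_0$ is the value of $\partial_\Lambda\mathcal L$ at $t_0$. Suppose that the Hessian of $\mathcal G$ annihilates $(u,\mu)$, with $u$ of period $\Lambda$. Testing against $(w,0)$ gives $\mu=0$, so $u\in\R w$. Testing against $(0,1)$ then gives $u=0$.

In both cases the Hessian of $\mathcal G$ is invertible on the $\Lambda$-periodic class. Every critical point of $\mathcal G$ solves \eqref{h}, and every solution of \eqref{h} near the given one is a critical point for some small $s$. By Schauder theory, $D_\xi\mathcal G$ is an analytic Fredholm map of index zero between the usual H\"older spaces. So the even $\Lambda$-periodic solutions near the given one form an analytic curve $\xi(s)$. Near $t_0$ the branch is $\xi(s(t))$, where $s(t)$ is continuous and $s(t_0)=0$.

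\emph{Step 2: reduction.} Consider $\mathcal G$ on even functions of period $M\Lambda$. Its Hessian at $\xi(s)$ splits according to \eqref{dec}. In the second case the variable $\Lambda$ couples only with $u_0$, because $\partial_\Lambda D_h\mathcal L$ is $\Lambda$-periodic. Hence the kernel at $s=0$ is $\mathcal K=\mathcal K_M(t_0)$, and for small $s$ the Morse index is $N_M$ plus a constant.

The Lyapunov--Schmidt reduction gives an analytic function
\[
g(y,s)=\mathcal G\big(\xi(s)+y+\zeta(y,s),s\big),\qquad y\in\mathcal K,
\]
where $\zeta(0,s)=0$ and $D_y\zeta(0,0)=0$. Its critical points correspond to those of $\mathcal G$. The matrix $D_y^2g(0,s)$ is the Schur complement of the invertible part of the Hessian. So its Morse index also differs from $N_M$ by a constant.

By Lemma \ref{Ldisc}, this matrix is invertible at $s=s(t)$ for $t\neq t_0$ close to $t_0$. By analyticity it is invertible for all small $s\neq0$, and its index is constant on each side of $0$. The two constants differ, because $N_M$ jumps. Theorem \ref{Tpot} gives critical points $(y_j,s_j)\to(0,0)$ with $y_j\neq0$. Let $h_j$ be the corresponding solutions of \eqref{h}.

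\emph{Step 3: the minimal period.} In the rescaled variable, the periods of $h(t_0)$ are exactly the integers. So for large $j$ every period of $h_j$ is at distance less than $1/4$ from an integer. Since the periods form a group, they are all integers. Passing to a subsequence, we may assume that the minimal period is a fixed divisor $M'$ of $M$.

Subtract from $h_j$ the height function of $\xi(s_j)$ and divide by $|y_j|$. A subsequence converges to a non-zero element of $\mathcal K$ of period $M'$. Since $\mathcal K$ contains no non-zero function of period $1$, we have $M'>1$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{Tmain}
Let the branch from Theorem {\rm\ref{Tbranch}} satisfy \eqref{H}.

{\rm(i)} For every integer $M\geq2$ there is an $M$-bifurcation point $t_M$. These points can be chosen so that
\[
t_2>t_3>t_4>\dots>0.
\]

{\rm(ii)} For every prime $M$ the set of $M$-bifurcation points is unbounded, and it corresponds to infinitely many different Stokes waves.
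\end{theorem}

Parts (i) and (ii) strengthen, respectively, the statements on the bounded and on the unbounded sequence in \cite[Theorem 5.4]{K1}. There the points are chosen outside the set where $\ker H\neq\{0\}$, to ensure that the new solutions are not Stokes waves. Here this is ensured by their minimal period.

\subsection{Proof}

(ii) By \eqref{H}, Theorem \ref{Tindex} and \eqref{NM}, the function $N_M(t)$ is unbounded. It is bounded on bounded intervals and locally constant outside a locally finite set. So it jumps at a sequence of points tending to infinity, at which the larger of its two one-sided values tends to infinity. Since $M$ is prime, these are $M$-bifurcation points by Proposition \ref{Pjump}. At each of them $N_M+\dim\mathcal K_M$ is at least the larger one-sided value. Hence infinitely many of the waves are different.

(i) Let $t_*>0$ be the first point at which $d(V_0)+d(V_1)>0$. It exists because $n(V_0)$ is unbounded. For $t<t_*$ we have $n(V_0)=n(V_1)=1$ and $d(\pi)=0$. We take for $t_2$ the first jump of $N_2=n(V_0)$. It is a $2$-bifurcation point, and $t_2\geq t_*$.

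Let $M\geq3$ and $\theta=2\pi/M$. By Lemma \ref{Ldisc} and Proposition \ref{Pcomp}(i),
\[
n(\theta;0)=2,\qquad n(\theta;t)\geq2\ \text{ for all }t,\qquad n(\theta;t_*)\geq3.
\]
The set $\{t:n(\theta;t)\geq3\}$ is open, and it does not contain small $t$. So its infimum $t_M$ satisfies $0<t_M<t_*$ and $n(\theta;t_M)=2$. By Lemma \ref{Ldisc}, $n(\theta;t)$ equals $2$ just before $t_M$ and is at least $3$ just after it. In particular $d(\theta;t_M)>0$.

Since $n(\theta;t_M)=2$, Proposition \ref{Pcomp}(ii) shows that $d(\theta';t_M)=0$ for $\theta<\theta'<\pi$. Also $d(\pi;t_M)=0$. Thus only the term $k=1$ in \eqref{dec} contributes to $\mathcal K_M(t_M)$, and $N_M$ jumps at $t_M$.

Every element of $\mathcal K_M(t_M)$ has the form $\re u$ with $u\in H_\theta$. Suppose that it has period $M'\Lambda$ with $0<M'<M$, and put $c=e^{iM'\theta}-1\neq0$. Then $\re(cu)=0$ in the strip. A shift by $\Lambda$ gives $\re(e^{i\theta}cu)=0$, whence $u=0$. By Proposition \ref{Pjump}, $t_M$ is therefore an $M$-bifurcation point.

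Finally, $d(2\pi/M;t_M)>0$ and Proposition \ref{Pcomp}(ii) give $n(2\pi/(M+1);t_M)\geq3$. Hence $t_{M+1}<t_M$. \qed

\begin{remark}\label{Rfin}
It is natural to expect that (ii) holds for composite $M$ as well, but this is not proved here. For such $M$ the function $N_M$ still has infinitely many jumps. By Proposition \ref{Pjump}, each of them is an $M$-bifurcation point unless the linearized problem has, at the same point, a Floquet multiplier different from $1$ whose order is a proper divisor of $M$. We have excluded this resonance only at the point $t_M$.
\end{remark}

\end{document}
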